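# Hausdorff dimension of the fractal diffusion coefficient in the climbing sine map

Claude

*Autonomous unpublished manuscript*

**Abstract.** The climbing sine map is a smooth nonhyperbolic model of deterministic diffusion. Simulations by Korabel and Klages indicated that its diffusion coefficient is a fractal function of the control parameter. We prove this for large parameters and determine the dimension. We give an explicit parameter set of asymptotic density one on which diffusion is normal, and over which the graph of the diffusion coefficient has Hausdorff dimension exactly $3/2$. For the standard piecewise linear model the dimension is known to be one. The fractality cannot be removed by discarding parameters: over every subset of positive measure in $[L,L+1]$ the dimension is within $30(\log L)^{-1/3}$ of $3/2$. The proof uses a Green–Kubo formula ordered along the critical orbit, which also yields the coarse oscillations of the diffusion coefficient with an error bound.

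*Keywords:* deterministic diffusion, nonhyperbolic maps, fractal diffusion coefficient, Hausdorff dimension, Collet–Eckmann condition

## 1. Introduction

A chaotic map of the line that commutes with integer translations generates diffusion without any noise [1,2]. For piecewise linear maps, Klages and Dorfman found that the diffusion coefficient depends irregularly on the slope at all scales, and called it fractal [3]. Box counting first suggested a dimension above one [4]. Koza questioned this [5], and Keller, Howard and Klages proved that in piecewise expanding families with uniform mixing the diffusion coefficient is Lipschitz up to a squared logarithm [6]. Its graph then has dimension one.

Korabel and Klages extended the subject to nonhyperbolic dynamics [7,8]. For the climbing sine map they computed a diffusion coefficient with self-similar oscillations, interrupted by periodic windows. They concluded that it is fractal in the normally diffusive regime as well, and that this regime fills more and more of the parameter axis as the parameter grows. Their evidence is numerical, and they assign no dimension to the graph.

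The closest rigorous work concerns invariant densities of unimodal maps. These have inverse square-root spikes along the critical orbit, whose motion is expected to give a square-root response to parameter changes [9,10]. Baladi, Benedicks and Schnellmann proved square-root upper bounds, up to logarithms, on sets of Collet–Eckmann parameters. They also proved matching lower bounds along sequences converging to a Misiurewicz–Thurston parameter [11]. Such bounds do not force a graph to have Hausdorff dimension above one. For that, one must show that the function returns close to a given value only rarely, at almost all scales. We know of no published result of this kind for a transport coefficient of a smooth map.

Here we show that the graph of the climbing sine diffusion coefficient has Hausdorff dimension $3/2$ over a parameter set of asymptotic density one. The reason for the exponent is that the $n$th spike has mass of order $|\Lambda_n|^{-1/2}$ and moves with speed $|\Lambda_n|$, where $\Lambda_n$ is the derivative along the critical orbit. The diffusion coefficient therefore resembles a Weierstrass function of exponent $1/2$.

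Several tools are adapted from earlier work. The parameter exclusion follows Jakobson, Benedicks–Carleson and Tsujii [12–14], and is close to Takahasi's treatment of a different family of circle maps of large amplitude [15]. Smooth cutoffs around a critical point were used by Baladi and Smania [16], who also related the spikes to fractional calculus [17]. Operator renewal equations appear in [18]. That a large frequency ratio gives an almost optimal lower bound on dimension is an idea of Mauldin and Williams for Weierstrass series [19].

Section 2 defines the model and states the result. Section 3 describes the critical orbit. Section 4 derives the Green–Kubo formula and the coarse form of the diffusion coefficient, and Section 5 treats its fine scales. The dimension is computed in Section 6. Three technical proofs are given in the appendices.

## 2. The climbing sine map

The map is
$$X_{n+1}=M_a(X_n),\qquad M_a(X)=X+a\,s(X),\qquad s(X)=\sin 2\pi X. \tag{1}$$
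It is odd and induces a map of the circle $\mathbb R/\mathbb Z$, whose Frobenius–Perron operator we call $\mathcal L$. Let $X_0$ be uniformly distributed on $[0,1]$. Diffusion is *normal* if
$$D(a)=\lim_{N\to\infty}\frac{\langle X_N^2\rangle}{2N} \tag{2}$$
exists and is positive and finite. For a set $E$ of such parameters, write $\Gamma(E)=\{(a,D(a)):a\in E\}$.

The critical set is $\mathcal C=\pm c+\mathbb Z$, where $c=c(a)$ is the solution of $2\pi a\cos2\pi c=-1$ near $1/4$. By symmetry it suffices to follow one critical orbit. Put
$$c_k=M_a^k(c),\qquad \Lambda_k=\prod_{i=1}^{k-1}M_a'(c_i),\qquad \Lambda_1=1 .$$
For an integer $L$ and a number $\varepsilon$ with $(\log L)^{-1/3}\le\varepsilon\le 1/100$, define the compact set
$$\Omega_L=\bigl\{a\in[L,L+1]:\ |\Lambda_{n+1}|\ge(7L^{1-\varepsilon^2})^n\ \text{ for all }n\ge1\bigr\}. \tag{3}$$

**Theorem 1.** *There is $L_0$ such that the following holds for all $L\ge L_0$ and all $\varepsilon$ in the stated range.*

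*(i) The Lebesgue measure of $\Omega_L$ is at least $1-L^{-\varepsilon^2/4}$.*

*(ii) For $a\in\Omega_L$ diffusion is normal, and in terms of Bessel functions*
$$D(a)=\frac{a^2}{4}\Bigl[1+2J_0(2\pi a)-2J_2(2\pi a)-J_2(4\pi a)+O(L^{-1+13\varepsilon})\Bigr]. \tag{4}$$

*(iii) For every measurable $E\subset\Omega_L$ of positive measure,*
$$\tfrac32-30\varepsilon\ \le\ \dim_H\Gamma(E)\ \le\ \tfrac32 . \tag{5}$$
*The upper box dimension of $\Gamma(\Omega_L)$ is at most $\frac32+6\varepsilon$.*

The Hausdorff dimension of a countable union is the supremum of the dimensions. Taking $\varepsilon=(\log L)^{-1/3}$ therefore gives our main result.

**Corollary 2.** *With this choice of $\varepsilon$, the set $\Omega=\bigcup_{L\ge L_0}\Omega_L$ satisfies $|\Omega\cap[L,L+1]|\to1$, diffusion is normal on $\Omega$, and*
$$\dim_H\Gamma(\Omega)=\tfrac32 .$$
*The same dimension is obtained over any measurable subset of $\Omega$ that meets infinitely many $\Omega_L$ in positive measure.*

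Below, $C$ and the constants in $O(\cdot)$, $\lesssim$ and $\asymp$ are absolute, and $L$ is large. Note that $L^{\varepsilon^2}$ exceeds any fixed power of $\log L$. Quantities without an argument are evaluated at $a$, and we often write $M$ for $M_a$. We abbreviate
$$\beta_0=L^{-1/2+6\varepsilon},\qquad \beta=L^{-1/2+13\varepsilon}.$$

## 3. The critical orbit

### 3.1 Distortion and counting of parameters

We measure the closeness of $c_k$ to the critical set by
$$d_k=\frac{|M'(c_k)|}{7L}=L^{-q_k}.$$
Then $d_k\le1$, $d_k\asymp\operatorname{dist}(c_k,\mathcal C)$ and $|\Lambda_{k+1}|=7Ld_k|\Lambda_k|$. Consider the conditions
$$q_1+\dots+q_m\le\varepsilon^2m\quad\text{for all }m\le n, \tag{C$_n$}$$
where (C$_0$) is empty. The set $\Omega_L$ consists of the parameters that satisfy all of them. Define
$$A_k=1+\sum_{i=1}^k\frac{|\Lambda_i|}{d_i},\qquad w_k=\frac{A_k}{|\Lambda_k|}\ge1,\qquad \ell_k=\frac{|\Lambda_k|}{A_{k-1}}\le 7L .$$
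Condition (C$_n$) implies
$$L^{(1-\varepsilon^2)n}\le|\Lambda_{n+1}|\le(7L)^n,\qquad A_n\le3(7L)^{n-1}L^{\varepsilon^2n}\quad(n\ge1). \tag{6}$$
The size of the $k$th spike, its orientation, and the rescaled displacement of the critical orbit are
$$\delta_k=\bigl|\tfrac12M''(c)\Lambda_k\bigr|^{-1/2}\asymp|L\Lambda_k|^{-1/2},\qquad \sigma_k=-\operatorname{sign}\Lambda_k,\qquad S_k=\frac{c_k-c}{a}=\sum_{i=0}^{k-1}s(c_i).$$

**Lemma 3.** *There is an absolute $\kappa\in(0,1/2)$ with the following property. Let $a$ satisfy* (C$_n$)*, and let $b,z\in\mathbb C$ satisfy $|b-a|\le2\kappa/A_n$ and $|z-c_1(b)|\le2\kappa/A_n$. Put $z_k=M_b^{k-1}(z)$ and $\rho=|b-a|+|z-c_1(a)|$. Then for $1\le k\le n+1$ and $1\le i\le n$,*
$$|z_k-c_k|\le3\rho|\Lambda_k|,\qquad \frac{\partial_zz_k}{\Lambda_k}=1+O(\rho A_{k-1}),\qquad \frac{M_b'(z_i)}{M_a'(c_i)}=1+O(\rho A_i), \tag{7}$$
*and both error terms have modulus at most $1/10$. For real $b$,*
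$$\tfrac12\le c_k'(b)/\Lambda_k\le2 . \tag{8}$$

The proof is in Appendix A. Since $bS_k(b)=c_k(b)-c(b)$, the lemma also gives
$$S_k(b)=S_k+O\bigl((1+|S_k|)/L\bigr)\quad\text{if }|b-a|\le\min(2\kappa/A_{k-1},\,1/|\Lambda_k|). \tag{9}$$

We say that two parameters satisfying (C$_n$) are in the same *$n$-class* if the integers $\lfloor\log_2|\Lambda_k|\rfloor$, $k\le n+1$, agree. Within a class, $|\Lambda_{k+1}|$, $d_k$ and $A_k$ are constant up to absolute factors for $k\le n$. By (C$_n$), the increments of these integers have absolute values with sum at most $Cn\log L$. Counting such sequences shows that
$$\text{there are at most }(C\log L)^n\text{ $n$-classes.} \tag{10}$$
This number is negligible against $L^{\varepsilon^2n}$. All our measure estimates combine it with the next lemma.

**Lemma 4.** *Let $F$ lie in an interval of length $r_0$, and let $r_0\ge R_1\ge r_1\ge\dots\ge R_m\ge r_m>0$. Suppose that the part of $F$ in any interval of length $R_i$ can be covered by at most $p_iR_i/r_i$ intervals of length $r_i$. Then $|F|\le r_0\prod_i(2p_i)$.*

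*Proof.* An interval of length $r_{i-1}$ is covered by at most $2r_{i-1}/R_i$ intervals of length $R_i$. Now use induction on $i$. ∎

Theorem 1(i) is deduced from these lemmas in Appendix B.

### 3.2 Good times

Let $a\in\Omega_L$. We call a time $n\ge1$ *good* if $\sum_{i\in I}q_i\le\varepsilon\,\#I$ for every finite interval $I$ of positive integers that contains $n$. Put
$$B_k=(1+|S_k|)\delta_k,\qquad \mu_k=B_kw_k^3 .$$

**Lemma 5.** *The time $1$ is good, and at most $4\varepsilon N$ times in $[1,N]$ are not good. If $n$ is good and $m=|k-n|$, then*
$$\left|\frac{\Lambda_{\max(k,n)}}{\Lambda_{\min(k,n)}}\right|\ge L^{(1-2\varepsilon)m},\qquad w_k\lesssim L^{2\varepsilon(m+1)},\qquad \frac1{\ell_n}\lesssim L^{-1+6\varepsilon}\ \ (n\ge2), \tag{11}$$
$$\mu_n\lesssim L^{6\varepsilon}B_n,\qquad \sum_{k<n}\mu_k\left|\frac{\Lambda_k}{\Lambda_n}\right|+\sum_{k>n}\mu_k\lesssim\beta B_n . \tag{12}$$
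*Moreover,*
$$\sum_{k\ge1}6^k\mu_k\lesssim\beta_0 . \tag{13}$$

*Proof.* The time $1$ is good by the conditions (C$_n$). Suppose that $n\le N$ is not good, and let $I$ be an interval that shows this. Then $\varepsilon\#I<\varepsilon^2(N+\#I)$, so $I\subset[1,2N]$. Choose a subfamily of these intervals with the same union and overlap at most two. Its total cardinality is at most $2\varepsilon^{-1}\sum_{i\le2N}q_i\le4\varepsilon N$.

Now let $n$ be good. The first bound in (11) follows by applying the definition to the interval between $k$ and $n$. For $i\le k$, the smallest interval containing $i$, $k$ and $n$ has at most $k-i+m+1$ elements. Hence
$$\frac{|\Lambda_i|}{d_i|\Lambda_k|}\le L^{-(k-i)+2(q_i+\dots+q_k)}\le L^{-(1-2\varepsilon)(k-i)}L^{2\varepsilon(m+1)} .$$
Summing over $i$ bounds $w_k$. The bound on $\ell_n$ follows from $1/\ell_n=w_{n-1}|\Lambda_{n-1}/\Lambda_n|$.

Finally, $1+|S_k|\le(1+m)(1+|S_n|)$ and $\delta_k/\delta_n=|\Lambda_n/\Lambda_k|^{1/2}$. Therefore
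$$\mu_k\min(1,|\Lambda_k/\Lambda_n|)\lesssim(1+m)\,L^{6\varepsilon}L^{-(1/2-7\varepsilon)m}B_n .$$
This gives (12). For $n=1$ it gives (13), since $B_1\lesssim L^{-1/2}$. ∎

## 4. Coarse structure of the diffusion coefficient

### 4.1 Splitting the dynamics along the critical orbit

We sort points by the time for which they follow the critical orbit. Fix a smooth even function $\chi$ that equals $1$ on $[-\frac12,\frac12]$ and vanishes outside $[-1,1]$. For $k\ge1$ put
$$\chi_k^+(x)=\chi\Bigl(\frac{x-c}{\eta_k}\Bigr),\qquad \eta_k=\kappa_1(LA_k)^{-1/2},$$
where $\kappa_1$ is a small absolute constant chosen in Appendix C. Let $\chi_k$ be the periodization of $\chi_k^+(x)+\chi_k^+(-x)$. For $k=0$, fix a smooth $\chi_0^+$ supported in $(-\frac18,\frac58)$ for which the same construction gives $\chi_0=1$. It necessarily equals $1$ on $[\frac18,\frac38]$. The functions $\psi_k=\chi_{k-1}-\chi_k$, $k\ge1$, sum to $1$ off $\mathcal C$.

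Write
$$\Phi_k=\sum_{i=0}^{k-1}s\circ M^i=\frac{M^k-\mathrm{id}}{a},\qquad \zeta=s^2-\tfrac12=-\tfrac12\cos4\pi x .$$
Integrals without limits are over the circle. For $k\ge1$ define the operators
$$K_kg=\mathcal L^k(\psi_kg)-\int\psi_kg,\qquad Q_kg=K_k(\Phi_kg).$$
Their values have mean zero. For $k\ge0$ define the functionals
$$\tau_k(g)=\int\chi_kg,\qquad \upsilon_k(g)=\int\chi_k\,(s\circ M^k)\,g,\qquad \omega_k(g)=\int\chi_k\,(2\Phi_k\,s\circ M^k+\zeta\circ M^k)\,g .$$
The terms with $k=0$ are $\int g$, $\int sg$ and $\int\zeta g$, and do not depend on the parameter. The sums over $k$ are denoted by $K,Q,\tau,\upsilon,\omega$.

**Lemma 6.** *Let $a\in\Omega_L$ and $k\ge1$. Let $T_k$ be any of $K_k,Q_k,\tau_k,\upsilon_k,\omega_k$, with numbers regarded as constant functions. For $r=1,2$ and complex $|\theta|\le1$,*
$$\|T_kg\|_{C^r}\lesssim\mu_k\|g\|_{C^r},\qquad \|K_k(e^{\theta\Phi_k}g)\|_{C^1}\lesssim3^k\mu_k\|g\|_{C^1}. \tag{14}$$
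*For real $b$ with $|b-a|\le\kappa/A_k$,*
$$\|(T_k(a)-T_k(b))g\|_{C^1}\lesssim\mu_k|\Lambda_k|\,|a-b|\,\|g\|_{C^2}. \tag{15}$$

The proof is in Appendix C. By (13), the operators $K$ and $Q$ have norm $O(\beta_0)$ on $C^1$ and on $C^2$. The functionals $\tau,\upsilon,\omega$ differ from their $k=0$ terms by $O(\beta_0)$. We may therefore define
$$h=(1-K)^{-1}1=1+O(\beta_0),\qquad f=(1-K)^{-1}Qh=O(\beta_0), \tag{16}$$
with errors in $C^2$.

### 4.2 Green–Kubo formula

**Proposition 7.** *For $a\in\Omega_L$ the limit (2) exists, and $D=a^2\Sigma/2$ with*
$$\Sigma=\frac12+\frac{\omega(h)+2\upsilon(f)}{\tau(h)} . \tag{17}$$

*Proof.* For $|z|\le2$ and $|\theta|\le1$, let $K_{z,\theta}g=\sum_kz^kK_k(e^{\theta\Phi_k}g)$. By (13) and (14) this operator has norm $O(\beta_0)$ on $C^1$. Put $h_{z,\theta}=(1-K_{z,\theta})^{-1}1$, which has integral $1$, and
$$U(z,\theta)=\sum_{k\ge0}z^k\int\chi_ke^{\theta\Phi_k}h_{z,\theta},\qquad V(z,\theta)=1-\sum_{k\ge1}z^k\int\psi_ke^{\theta\Phi_k}h_{z,\theta}.$$
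Since $\int|\chi_k|\lesssim\delta_k$ for $k\ge1$, both functions are bounded and holomorphic in the interior of the bidisc, and $U(z,0)=1+O(\beta_0)$. Both are even in $\theta$ by reflection symmetry.

The identities $1=\chi_N+\psi_1+\dots+\psi_N$ and $\Phi_N=\Phi_k+\Phi_{N-k}\circ M^k$ give
$$\int e^{\theta\Phi_N}g=\int\chi_Ne^{\theta\Phi_N}g+\sum_{k=1}^N\int e^{\theta\Phi_{N-k}}\,\mathcal L^k(\psi_ke^{\theta\Phi_k}g).$$
Take $g=h_{z,\theta}$. By the definitions, $g-\sum_kz^k\mathcal L^k(\psi_ke^{\theta\Phi_k}g)$ is the constant $V$. Multiplying by $z^N$ and summing over $N$ yields, for $|z|<1/3$,
$$V(z,\theta)\sum_{N\ge0}z^N\int e^{\theta\Phi_N}=U(z,\theta).$$
At $\theta=0$ this says that $V=(1-z)U$. Two derivatives at $\theta=0$ then give
$$\sum_Nz^N\int\Phi_N^2=\frac{U_{\theta\theta}}{(1-z)U}-\frac{V_{\theta\theta}}{(1-z)^2U}.$$
The only pole in $|z|<2$ is $z=1$. Hence $\int\Phi_N^2=N\Sigma+O(1)$ with $\Sigma=-V_{\theta\theta}(1,0)/\tau(h)$. As $X_N=X_0+a\Phi_N(X_0)$, we obtain $D=a^2\Sigma/2$.

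At $(z,\theta)=(1,0)$ we have $\partial_\theta h_{z,\theta}=f$ and $\int\partial_\theta^2h_{z,\theta}=0$. Thus
$$-V_{\theta\theta}(1,0)=\sum_{k\ge1}\int\psi_k\Phi_k^2\,h+2\sum_{k\ge1}\int\psi_k\Phi_k\,f .$$
Summation by parts, with $\Phi_{k+1}=\Phi_k+s\circ M^k$, turns the right side into $\omega(h)+\frac12\tau(h)+2\upsilon(f)$. ∎

The first-order contribution of level $n$ to (17) is
$$W_n:=\omega_n(1)+\int\zeta\,K_n1+2\int s\,Q_n1=\int\chi_{n-1}\,\bigl(2\Phi_n\,s\circ M^n+\zeta\circ M^n\bigr). \tag{18}$$
The second equality uses $\int s=\int\zeta=0$ and $\chi_n+\psi_n=\chi_{n-1}$.

By (12) with $n=1$, the levels $k\ge2$ have total norm $O(L^{-1+13\varepsilon})$. Products of two small terms are $O(\beta_0^2)$. Expanding (16) and (17) therefore gives $\Sigma=\frac12+W_1+O(L^{-1+13\varepsilon})$. Bessel's integral yields
$$W_1=J_0(2\pi a)-J_2(2\pi a)-\tfrac12J_2(4\pi a).$$
This proves Theorem 1(ii). The leading term in (4) is the random walk approximation of [8]. The corrections are analogues of those found by Rechester and White for the standard map [20].

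## 5. Fine scale of the diffusion coefficient

On the parameter scale belonging to a good time $n$, the variation of $\Sigma$ is dominated by $W_n$. Its shape is the trigonometric polynomial
$$\Psi_{n,a}(y)=2\sqrt2\,S_n\sin\Bigl(2\pi y+\frac{\sigma_n\pi}{4}\Bigr)-\frac12\cos\Bigl(4\pi y+\frac{\sigma_n\pi}{4}\Bigr). \tag{19}$$

**Proposition 8.** *Let $a,b\in\Omega_L$, let $n\ge2$ be good for both, and let $|a-b|\le\kappa/A_n(a)$. Then*
$$\Sigma(a)-\Sigma(b)=\delta_n\bigl[\Psi_{n,a}(c_n(a))-\Psi_{n,a}(c_n(b))\bigr]+O(\beta B_n). \tag{20}$$

*Proof.* Write $\Delta$ for the value at $a$ minus the value at $b$. By (7), (9) and (11),
$$\sigma_n(b)=\sigma_n,\qquad \delta_n(b)=\delta_n\bigl(1+O(L^{-1+6\varepsilon})\bigr),\qquad B_n(b)\asymp B_n . \tag{21}$$

Let $T$ be any of $K,Q,\tau,\upsilon,\omega$. For the levels $k<n$ use (15) and $|a-b|\le1/|\Lambda_n|$. For the levels $k\ge n$ use (14) at $a$ and at $b$ separately. Then (12) gives, in the operator norm from $C^2$ to $C^1$,
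$$\Delta T=\Delta T_n+O(\beta B_n),\qquad \Delta T_n=O(L^{6\varepsilon}B_n).$$
Since $\beta_0L^{6\varepsilon}\le\beta$, a difference multiplied by a factor $O(\beta_0)$ is $O(\beta B_n)$. The equations $h=1+Kh$ and $f=Qh+Kf$ imply
$$(1-K(a))\Delta h=(\Delta K)h(b),$$
$$(1-K(a))\Delta f=(\Delta Q)h(b)+Q(a)\Delta h+(\Delta K)f(b).$$
By (16) we obtain, in $C^1$,
$$\Delta h=(\Delta K_n)1+O(\beta B_n),\qquad \Delta f=(\Delta Q_n)1+O(\beta B_n).$$
The numerator in (17) is $O(\beta_0)$. The denominator is $1+O(\beta_0)$, and its difference is $O(L^{6\varepsilon}B_n)$. Consequently
$$\Delta\Sigma=\Delta\omega_n(1)+\int\zeta\,\Delta h+2\int s\,\Delta f+O(\beta B_n)=\Delta W_n+O(\beta B_n). \tag{22}$$

It remains to evaluate $W_n$. Its integrand is even, so it equals twice the integral with $\chi_{n-1}^+$ in place of $\chi_{n-1}$. Appendix C provides a coordinate $y$ on the support of $\chi_{n-1}^+$ in which $M^n=c_n+\sigma_n\ell_ny^2$ and
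$$\chi_{n-1}^+\,dx=\delta_n\sqrt{\ell_n}\;\alpha_0(y)\,dy,\qquad \Phi_n=S_n+\alpha_1(y). \tag{23}$$
Here $\alpha_0$ is supported in $[-1,1]$, $\alpha_0(0)=1$ and $\alpha_1(0)=0$. Both functions have absolutely bounded $C^4$ norms on the support of $\alpha_0$. For $\alpha$ supported in $[-1,1]$ and $\lambda>0$, the stationary phase formula reads
$$\int_{\mathbb R}\alpha(y)e^{\pm i\lambda y^2}dy=\sqrt{\pi/\lambda}\,\Bigl(e^{\pm i\pi/4}\alpha(0)+O(\lambda^{-1}\|\alpha\|_{C^4})\Bigr).$$
Apply it with $\lambda=2\pi\ell_n$ to the term containing $s$, and with $\lambda=4\pi\ell_n$ to the term containing $\zeta$. The result is
$$W_n=\delta_n\Psi_{n,a}(c_n)+O(B_n/\ell_n).$$
The same holds at $b$. Now (9), (11), (21) and (22) give (20). ∎

## 6. Dimension of the graph

The map $(a,y)\mapsto(a,a^2y/2)$ is a diffeomorphism for $a>0$. We may therefore work with the graph of $\Sigma$.

### 6.1 Upper bounds

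For $n\ge2$, let $\Omega^{(n)}$ be the compact set of parameters in $\Omega_L$ for which $n$ is good. Cover it by finitely many open intervals $I$ with centres $a\in\Omega^{(n)}$ and radii $\kappa/A_n(a)$, with overlap at most two. Their total length is bounded, and $|I|\le L^{-(n-1)/2}$.

By (20) and (11), the oscillation of $\Sigma$ on $I\cap\Omega^{(n)}$ is at most $CB_n\le C_L\,n|I|^{1/2}$, where $C_L$ does not depend on $n$ or $I$. The graph over this set is thus covered by $C_L\,n|I|^{-1/2}$ squares of side $|I|$. For $t>0$, the sum of the $(\frac32+t)$th powers of all these sides is at most
$$C_L\,n\sum_I|I|^{1+t}\lesssim C_L\,n\,L^{-t(n-1)/2},$$
which is summable in $n$. Every parameter in $\Omega_L$ lies in infinitely many $\Omega^{(n)}$. Hence the graph has zero $(\frac32+t)$-dimensional measure, which proves the upper bound in (5).

For the box dimension, let $a,b\in\Omega_L$ and $|a-b|=L^{-m}$ with $m$ large. By Lemma 5, some $n\in[(1-10\varepsilon)m,(1-\varepsilon)m]$ is good for both. By (6), $|a-b|\le\kappa/A_n$. Therefore
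$$|\Sigma(a)-\Sigma(b)|\lesssim B_n\lesssim nL^{-(1-\varepsilon^2)n/2}\le|a-b|^{1/2-6\varepsilon}.$$
So $\Sigma$ is Hölder continuous on $\Omega_L$ with exponent $\frac12-6\varepsilon$, and its graph has upper box dimension at most $\frac32+6\varepsilon$.

### 6.2 Steep and flat times

The lower bound needs the main term in (20) to have a definite slope. We call a good time $n\ge2$ *steep* for $a$ if
$$|\Psi_{n,a}'(c_n(a))|\ge(1+|S_n|)L^{-\varepsilon},$$
and *flat* otherwise.

**Lemma 9.** *For almost every $a\in\Omega_L$ and all sufficiently large $N$, at most $6\varepsilon N$ times in $[1,N]$ are not steep.*

*Proof.* Sort the parameters in $\Omega_L$ that have at least $\varepsilon N$ flat times in $[1,N]$ by their $N$-class and by the set of these times. By (10) there are at most $(C\log L)^N$ groups. Let $F$ be one of them. For each of its flat times $n$, put $R_n=1/\sup_F|\Lambda_n|$.

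Let $J$ be an interval of length $R_n$ containing some $a\in F$. By (11), $R_n\le\kappa/A_{n-1}(a)$. So $c_n$ is monotone on $J$ with $|c_n'|\asymp1/R_n$, and $\sigma_n$ is constant on $J$. By (9), every $b\in F\cap J$ satisfies
$$|P(c_n(b))|\lesssim L^{-\varepsilon},\qquad P=\Psi_{n,a}'/(1+|S_n(a)|).$$

The function $P$ is a trigonometric polynomial of degree two with $\sup|P|\asymp1$, whatever the value of $S_n$. Interpolation at five equally spaced points gives $\sup|P|\lesssim|I|^{-4}\sup_I|P|$ for every interval $I$ of length at most $1/2$. Thus $\{|P|\lesssim L^{-\varepsilon}\}$ meets $c_n(J)$ in $O(1)$ intervals of length $O(L^{-\varepsilon/4})$. It follows that $F\cap J$ is covered by $O(1)$ intervals of length $L^{-\varepsilon/4}R_n$.

By (11), the scale $R_{n'}$ of the next flat time is smaller than this length. Lemma 4 gives $|F|\le C^NL^{-\varepsilon^2N/4}$. The total measure of all groups is therefore at most $(CL^{-\varepsilon^2/4}\log L)^N$, which is summable in $N$. The Borel–Cantelli lemma and Lemma 5 finish the proof. ∎

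### 6.3 Lower bound

Let $E\subset\Omega_L$ have positive measure. By Lemma 9 there are a compact $E'\subset E$ of positive measure and a number $N_0$ such that the conclusion of the lemma holds on $E'$ for all $N\ge N_0$. We show that for all small $r$ and all intervals $I,I'$ of length $r$,
$$|\{a\in E'\cap I:\ \Sigma(a)\in I'\}|\le r^{3/2-30\varepsilon}. \tag{24}$$
The lower bound in (5) then follows from the mass distribution principle [21], applied to Lebesgue measure on $E'$ lifted to the graph.

Write $r=L^{-m}$ and $N=\lfloor2m\rfloor$. Consider the times
$$(1+2\varepsilon)m\le n\le(2-4\varepsilon)m. \tag{25}$$
For large $m$, Eq. (6) shows that at these times
$$1/|\Lambda_n|\le r\le\beta\delta_n . \tag{26}$$
For each $a\in E'$, at least $(1-6\varepsilon)m-1-6\varepsilon N\ge(1-19\varepsilon)m$ of them are steep.

Sort the set in (24) by $N$-class and by the set of steep times in the range (25). There are at most $(C\log L)^{2m}$ groups. Let $F$ be one of them. For each of its steep times $n$, put
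$$R_n=L^{-3\varepsilon}/\sup_F|\Lambda_n| .$$

Take $a,b\in F$ with $|a-b|\le R_n$. Since $w_n\lesssim L^{2\varepsilon}$, Proposition 8 applies. By (8),
$$|c_n(a)-c_n(b)|\asymp|\Lambda_n|\,|a-b|\lesssim L^{-3\varepsilon}.$$
Also $|\Psi_{n,a}''|\lesssim1+|S_n|$. Hence $|\Psi_{n,a}'|\ge\frac12(1+|S_n|)L^{-\varepsilon}$ between $c_n(a)$ and $c_n(b)$. On the other hand, $|\Sigma(a)-\Sigma(b)|\le r\le\beta B_n$ by (26). Equation (20) now gives
$$B_nL^{-\varepsilon}|\Lambda_n|\,|a-b|\lesssim\beta B_n,\qquad\text{so}\qquad |a-b|\lesssim L^{-1/2+17\varepsilon}R_n .$$

Thus the part of $F$ in any interval of length $R_n$ lies in a single interval of length $CL^{-1/2+17\varepsilon}R_n$. By (11), the scale of the next steep time is smaller than this length. By (26), the first scale is at most $r$. Lemma 4 yields
$$|F|\le r\,\bigl(CL^{-1/2+17\varepsilon}\bigr)^{(1-19\varepsilon)m}\le C^m\,r^{3/2-27\varepsilon}.$$
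Multiply by the number of groups, and use $(C\log L)^{2m}\le r^{-\varepsilon}$. This proves (24), and with it Theorem 1(iii). ∎

## 7. Conclusions

We have proved that the diffusion coefficient of the climbing sine map is a fractal function in the sense of Hausdorff dimension. Over the set $\Omega$, which has asymptotic density one, its graph has dimension $3/2$. This confirms the numerical picture of [7,8] for large parameters and makes it quantitative. It also separates smooth maps with critical points from the piecewise linear model, where the dimension is one [6]. The excess dimension is carried by the normally diffusive parameters themselves, since it is present over every subset of $\Omega$ of positive measure.

The result has limits. The threshold $L_0$ is far above the parameters simulated in [8], and we prove nothing near the onset of diffusion. Over the set of all normally diffusive parameters we obtain only the lower bound $3/2$. Within a single interval $[L,L+1]$, a gap of $30\varepsilon$ remains in (5). We expect the value to be exactly $3/2$ there as well. For Weierstrass functions with integer frequency ratio the corresponding gap was closed by transversality methods [22], and Eq. (20) may be a starting point for adapting them.

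## Appendix A. Distortion estimates

We prove Lemma 3. Since $c_1'(b)=s(c(b))=1+O(L^{-2})$, we have $\rho A_n\le8\kappa$. Put $u_i=(z_i-c_i)/\Lambda_i$, so that $|u_1|\le\rho$.

Suppose that $|u_i|\le3\rho$ for $i\le k$, where $k\le n$. For small $\kappa$ this gives $|z_i-c_i|\le24\kappa d_i\le1$. On the strip $|\operatorname{Im}z|\le1$ we have $|M_a''|\lesssim L$ and $|s|,|s'|\lesssim1$. Taylor's formula gives
$$u_{i+1}=u_i\Bigl(1+O\Bigl(\frac{\rho|\Lambda_i|}{d_i}\Bigr)\Bigr)+O\Bigl(\frac{\rho}{|\Lambda_{i+1}|}\Bigr),\qquad \frac{M_b'(z_i)}{M_a'(c_i)}=1+O\Bigl(\frac{\rho|\Lambda_i|}{d_i}\Bigr).$$
By (6), $\sum_{i\le n}|\Lambda_{i+1}|^{-1}\lesssim L^{-1/2}$. Hence
$$|u_{k+1}|\le e^{C\rho A_n}(1+CL^{-1/2})\rho\le3\rho$$
if $\kappa$ is small. This closes the induction. Multiplying the derivative ratios proves (7), with errors at most $1/10$ after decreasing $\kappa$.

Finally, the recursion $c_{k+1}'=M_b'(c_k)c_k'+s(c_k)$ gives
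$$c_k'(b)=\Lambda_k(b)\sum_{i=0}^{k-1}\frac{s(c_i(b))}{\Lambda_{i+1}(b)}=\Lambda_k(b)\bigl(1+O(L^{-1/2})\bigr).$$
Together with (7) this proves (8). ∎

## Appendix B. Measure of the chaotic parameters

We prove Theorem 1(i). Let $F$ be the set of parameters in a given $(n-1)$-class that violate (C$_n$). By (8), only finitely many of them have $d_n=0$, and we remove these. Choose $a\in F$ with $d_n(a)\ge\frac12\sup_Fd_n$. For this parameter and $k\le n$, define
$$y_k=\bigl(\log_L(1/\ell_k)\bigr)^+,\qquad \gamma_k=(q_k-y_k)^+ .$$

**Covering.** Put $\rho_k=\kappa'/A_k(a)$. Choose the absolute constant $\kappa'\le1$ so that $\rho_k\le\kappa/A_k(b)$ for all $b\in F$ and $k\le n-1$.

Let $k\le n$, and let $J$ be an interval of length $\rho_{k-1}$ that meets $F$. By (8) and $|c'|\lesssim L^{-2}$, the functions $c_k\mp c$ are monotone on $J$ with derivatives of size $\asymp|\Lambda_k|$. Their images have length $O(\ell_k)$. At every point of $F$, one of them is within $O(d_k)$ of an integer. So $F\cap J$ lies in $O(1+\ell_k)$ intervals of length $O(d_k/|\Lambda_k|)$.

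Since $\rho_k\le d_k/|\Lambda_k|$, Lemma 4 applies with $R_k=\rho_{k-1}$, $r_k=\rho_k$ and
$$p_k\lesssim\min\bigl(1,\,d_k(1+1/\ell_k)\bigr)\lesssim L^{-\gamma_k}.$$
Hence
$$|F|\le C^nL^{-(\gamma_1+\dots+\gamma_n)}. \tag{B.1}$$

**Binding.** We claim that
$$q_{k+1}+\dots+q_{k+p}\le q_k/8\qquad\text{if }1\le p\le\tfrac74q_k\text{ and }k+p\le n. \tag{B.2}$$
Indeed, $c_k$ is within $O(d_k)$ of $\mathcal C$. Up to reflection and integer translation, $c_{k+1}$ is therefore within $O(Ld_k^2)=O(L^{1-8p/7})$ of $c_1$. Condition (C$_p$) holds because $p\le n-1$. By (6), this distance multiplied by $A_p$ is $O((7L^{\varepsilon^2-1/7})^p)$, which is less than $\kappa$. Lemma 3 gives $d_{k+i}\ge d_i/2$ for $1\le i\le p$. The sum in (B.2) is thus at most $p(\varepsilon^2+\log_L2)\le q_k/8$.

**Summation.** From
$$\frac1{\ell_{k+1}}=\frac{1}{7Ld_k}\Bigl(\frac1{\ell_k}+\frac1{d_k}\Bigr)$$
and $\max(y_k,q_k)=y_k+\gamma_k$, we get
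$$y_1=0,\qquad y_{k+1}\le(y_k+\gamma_k+q_k-1)^+ . \tag{B.3}$$
Divide $[1,n]$ into consecutive blocks. A block that starts at $k$ ends at $k+p$, where $p=\min(\lfloor\frac74q_k\rfloor,n-k)$.

Consider a block other than the last. Iterate (B.3), using $\gamma_i\le q_i$ for $i>k$, and apply (B.2). This gives
$$y_{k+p+1}\le(y_k+\gamma_k+q_k-p-1)^++\tfrac14q_k\le y_k+\gamma_k-\tfrac12q_k ,$$
where the last step uses $p+1\ge\frac74q_k$ and $y_k+\gamma_k\ge q_k$. For the last block we simply have $0\le y_k+\gamma_k-\frac12q_k$.

Adding these inequalities shows that the $q_k$ at the starts of the blocks have sum at most $2\sum_{k\le n}\gamma_k$. By (B.2) and the failure of (C$_n$),
$$\varepsilon^2n<\sum_{k\le n}q_k\le\tfrac94\sum_{k\le n}\gamma_k .$$
Combining this with (B.1) and (10), we conclude that
$$\bigl|[L,L+1]\setminus\Omega_L\bigr|\le\sum_{n\ge1}\bigl(CL^{-\varepsilon^2/3}\log L\bigr)^n\le L^{-\varepsilon^2/4}.\qquad∎$$

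## Appendix C. The Frobenius–Perron operator near a fold

We prove Lemma 6 and Eq. (23). Fix $a\in\Omega_L$ and $k\ge1$. By symmetry it suffices to treat the parts $\chi_k^+$ and $\psi_k^+=\chi_{k-1}^+-\chi_k^+$ of the cutoffs.

**The fold coordinate.** On $[-\frac15,\frac7{10}]$ the function $M_b(x)/b=s(x)+x/b$ has a single critical point, a nondegenerate maximum. It therefore has an increasing Morse coordinate $x=c(b)+H(t,1/b)$ with
$$M_b(x)=c_1(b)-bt^2,\qquad |H|\asymp|t| .$$
The function $H$ is smooth in both arguments up to $1/b=0$.

Let $k\ge2$, and let $b$ be complex with $|b-a|<2\kappa/A_k$. By Lemma 3, the derivative of $M_b^{k-1}$ on the disc $|z-c_1(b)|\le2\kappa/A_{k-1}$ differs from $\Lambda_k$ by at most $|\Lambda_k|/10$. The map is thus univalent there, and its image contains the disc of radius $\kappa\ell_k$ about $c_k(b)$. The inverse has the form
$$c_k(b)+\sigma_ku\ \longmapsto\ c_1(b)-\frac{u\,\phi(u,b)}{|\Lambda_k|},\qquad |u|<\kappa\ell_k ,$$
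where $\phi$ is holomorphic, $|\phi-1|\le1/9$, and $\phi$ is real for real arguments. For $k=1$ put $\phi=1$, with no restriction on $u$. In both cases define, for real $b$,
$$\xi(v,b)=H\Bigl(v\sqrt{\frac{\phi(v^2,b)}{b|\Lambda_k|}},\ \frac1b\Bigr).$$
Then
$$M_b^k(c(b)+\xi)=c_k(b)+\sigma_kv^2,\qquad |\xi|\asymp\delta_k|v|,\qquad \partial_v\xi(0,a)=\delta_k . \tag{C.1}$$

Put $u=v^2$. For $k\ge2$ we have $\eta_{k-1}^2/\delta_k^2\asymp\kappa_1^2\ell_k$. We fix $\kappa_1$ so small that the support of $\chi_{k-1}^+$ lies in the region $u\le\kappa\ell_k/2$, and that $\chi_1^+$ is supported in $[\frac18,\frac38]$. For every $k\ge1$ we then have $u\lesssim L$ on the support of $\chi_{k-1}^+$. Also $u\gtrsim1/w_k$ on the support of $\psi_k^+$, and $u\lesssim1/w_k\le1$ on the support of $\chi_k^+$.

**Derivative bounds.** Let $b$ be real with $|b-a|\le\kappa/A_k$. Let $\mathcal D$ be any product of at most three of the operators $u\partial_u$ and $A_k^{-1}\partial_b$. On the supports above, the following hold.

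1. Cauchy's estimates give $\mathcal D\phi=O(1)$. Hence $|\mathcal D\xi|\lesssim|\xi|\asymp\delta_k\sqrt u$.

2. For $i\le k$, the terms of $A_i(b)$ have fixed signs inside their absolute values. So $A_i(b)$ extends holomorphically to $|b-a|<2\kappa/A_k$, and there $|A_i(b)/A_i-1|\le1/4$ by (7). It follows that $|\mathcal D(\xi/\eta_i)|\lesssim|\xi/\eta_i|$. The derivatives of $\chi$ vanish outside $[-1,1]$, so $\mathcal D\chi_{k-1}^+$ and $\mathcal D\chi_k^+$ are $O(1)$.

3. By (C.1), $\Phi_k=S_k(b)+(\sigma_ku-\xi)/b$. Since $u\lesssim L$, Eq. (9) and Cauchy's estimates give $|\mathcal D\Phi_k|\lesssim1+|S_k|$. At $b=a$, the derivatives of $e^{\theta\Phi_k}$ under $u\partial_u$ are $O(3^k)$ for $|\theta|\le1$.

**The operators.** We have
$$\mathcal L_b^k(\psi_k^+g)(x)=\sum_{m\in\mathbb Z}G\bigl(\sigma_k(x+m-c_k(b)),\,b\bigr),\qquad G(u,b)=\sum_{v=\pm\sqrt u}(\psi_k^+g)(c(b)+\xi)\,|\partial_u\xi| .$$
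The function $G$ is extended by zero, and it vanishes unless $u\gtrsim1/w_k$. Items 1 and 2 give
$$|\partial_u^i\partial_b^lG|\lesssim\delta_kA_k^l\,u^{-1/2-i}\,\|g\|_{C^{i+l}},\qquad i+l\le2. \tag{C.2}$$
For $i\ge1$, the sum of $u^{-1/2-i}$ over points $u\gtrsim1/w_k$ with unit spacing is $O(w_k^{1/2+i})$. So the $r$th derivative of $\mathcal L^k(\psi_k^+g)$ is $O(\delta_kw_k^{5/2}\|g\|_{C^r})$ for $r=1,2$. As $K_kg$ has mean zero, its derivatives control its norm. This proves (14) for $K_k$.

Next, $|c_k'(b)|\lesssim|\Lambda_k|$ and $A_k=w_k|\Lambda_k|$. Hence
$$|\partial_b\partial_x\mathcal L_b^k(\psi_k^+g)|\lesssim\delta_k\bigl(|\Lambda_k|w_k^{5/2}+A_kw_k^{3/2}\bigr)\|g\|_{C^2}\lesssim\delta_kw_k^{5/2}|\Lambda_k|\,\|g\|_{C^2}.$$
Integration in $b$ proves (15) for $K_k$. By item 3, inserting $\Phi_k$ multiplies these bounds by $O(1+|S_k|)$. Inserting $e^{\theta\Phi_k}$ multiplies the bound in (14) by $O(3^k)$. This settles all statements about the operators.

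**The functionals.** Each functional is a sum of terms
$$\int G(u,b)\,\varphi(c_k(b)+\sigma_ku)\,du,\qquad \varphi\in\{1,s,\zeta\}.$$
Here $G$ is built from $\chi_k^+$, possibly with a factor $\Phi_k$. It satisfies (C.2) with an extra factor $1+|S_k|$, and it is supported in $u\lesssim1$. The integral is therefore $O(B_k\|g\|_{C^0})$, and its $b$-derivative is $O(B_kw_k|\Lambda_k|\,\|g\|_{C^1})$. This completes the proof of Lemma 6.

**Equation (23).** Take $k=n\ge2$ and $b=a$, and put $v=\sqrt{\ell_n}\,y$. Then
$$\xi=H\Bigl(y\sqrt{\frac{\phi(\ell_ny^2,a)}{aA_{n-1}}},\ \frac1a\Bigr),\qquad (aA_{n-1})^{-1/2}\asymp\delta_n\sqrt{\ell_n}\asymp\eta_{n-1}.$$
By Cauchy's estimates, $\xi/\eta_{n-1}$ has absolutely bounded $y$-derivatives of each fixed order on $y^2\le\kappa/2$. Therefore
$$\alpha_0=\chi\Bigl(\frac{\xi}{\eta_{n-1}}\Bigr)\frac{\partial_y\xi}{\delta_n\sqrt{\ell_n}},\qquad \alpha_1=\frac{\sigma_n\ell_ny^2-\xi}{a}$$
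have the properties stated after (23), by (C.1) and $\ell_n\le7L$. ∎

## References

[1] T. Geisel, J. Nierwetberg, Phys. Rev. Lett. 48 (1982) 7.

[2] M. Schell, S. Fraser, R. Kapral, Phys. Rev. A 26 (1982) 504.

[3] R. Klages, J.R. Dorfman, Simple maps with fractal diffusion coefficients, Phys. Rev. Lett. 74 (1995) 387.

[4] R. Klages, T. Klauß, Fractal fractal dimensions of deterministic transport coefficients, J. Phys. A 36 (2003) 5747.

[5] Z. Koza, Fractal dimension of transport coefficients in a deterministic dynamical system, arXiv:nlin/0405006.

[6] G. Keller, P.J. Howard, R. Klages, Continuity properties of transport coefficients in simple maps, Nonlinearity 21 (2008) 1719.

[7] N. Korabel, R. Klages, Fractal structures of normal and anomalous diffusion in nonlinear nonhyperbolic dynamical systems, Phys. Rev. Lett. 89 (2002) 214102.

[8] N. Korabel, R. Klages, Fractality of deterministic diffusion in the nonhyperbolic climbing sine map, Physica D 187 (2004) 66; arXiv:nlin/0211012.

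[9] S.V. Ershov, Is a perturbation theory for dynamical chaos possible?, Phys. Lett. A 177 (1993) 180.

[10] D. Ruelle, Structure and $f$-dependence of the a.c.i.m. for a unimodal map $f$ of Misiurewicz type, Commun. Math. Phys. 287 (2009) 1039.

[11] V. Baladi, M. Benedicks, D. Schnellmann, Whitney–Hölder continuity of the SRB measure for transversal families of smooth unimodal maps, Invent. Math. 201 (2015) 773.

[12] M.V. Jakobson, Commun. Math. Phys. 81 (1981) 39.

[13] M. Benedicks, L. Carleson, The dynamics of the Hénon map, Ann. of Math. 133 (1991) 73.

[14] M. Tsujii, Positive Lyapunov exponents in families of one dimensional dynamical systems, Invent. Math. 111 (1993) 113.

[15] H. Takahasi, Asymptotic likelihood of chaos for smooth families of circle maps, arXiv:0908.0448.

[16] V. Baladi, D. Smania, Linear response for smooth deformations of generic nonuniformly hyperbolic unimodal maps, Ann. Sci. Éc. Norm. Supér. 45 (2012) 861.

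[17] V. Baladi, D. Smania, Fractional susceptibility functions for the quadratic family: Misiurewicz–Thurston parameters, Commun. Math. Phys. 385 (2021) 1957.

[18] O. Sarig, Subexponential decay of correlations, Invent. Math. 150 (2002) 629.

[19] R.D. Mauldin, S.C. Williams, On the Hausdorff dimension of some graphs, Trans. Amer. Math. Soc. 298 (1986) 793.

[20] A.B. Rechester, R.B. White, Phys. Rev. Lett. 44 (1980) 1586.

[21] K. Falconer, *Fractal Geometry*, Wiley, 1990, Chapter 4.

[22] W. Shen, Hausdorff dimension of the graphs of the classical Weierstrass functions, Math. Z. 289 (2018) 223.
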